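\documentclass[12pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Finite representability in dimension three]{Finite representability of
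noncommutative $L_1$-spaces is decided in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Kirchberg's theorem and the failure of Connes' embedding conjecture, some
finite-dimensional subspace of the predual of a von Neumann algebra is not
finitely representable in the trace class. We determine the least real
dimension of such a subspace: it is three. Thus a trace-norm inequality in three
variables can hold for all matrices and fail in a $\mathrm{II}_1$ factor.
More generally, the predual of a properly infinite von Neumann algebra is
finitely representable in another predual as soon as its three-dimensional real
subspaces are. We also show that validity of trace-norm inequalities in three
matrices is undecidable. For two matrices it is decidable.

The proofs rest on a rigidity theorem. We store the Gram matrix of an arbitrary
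finite family of projections in a single norm on $\R^3$. The entries appear as
the residues, at distinct poles, of a second derivative of the norm. For any
isometric copy of this space in a predual, the poles control the spectrum of a
modular operator, and a concavity argument recovers a trace and projections with
the given Gram matrix.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every commutative $L_1$-space is finitely representable in $\ell_1$. The
\emph{finite representability problem} asks for the noncommutative analog: is
the predual of every von Neumann algebra finitely representable in the trace
class $S_1$? Kirchberg \cite{Kir93} proved that this is equivalent to Connes'
embedding problem \cite{Con76}; see \cite{Oz04} and \cite[Chapter 15]{Pis20} for
expositions. The theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY20} therefore
gives a negative answer.

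Kirchberg's argument works with an isometric embedding of the whole predual into
an ultrapower. It does not say how small a subspace can witness the failure.
Real planes cannot, since each of them embeds isometrically in $L_1[0,1]$
\cite{Lin64}. Hein\"avaara \cite{Hei22,Hei23} proved the corresponding statement
for real planes in $S_p$, and observed that commutative models no longer exist
for three matrices. These results leave open the dimension in which
\emph{matrix} models first fail.

We show that this dimension is three, and that three-dimensional subspaces
govern finite representability between preduals in general.

The size of counterexamples to Connes' conjecture has recently been studied for
trace-positive polynomials \cite{WZ26,Wan26}, and a three-dimensional
counterexample to the Smith--Ward problem is given in \cite{Sch26}. The closest
rigidity theorem known to us is de la Salle's \cite{dlS07}, which recovers the
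distribution of a tuple from the $L_p$-norms of its linear combinations with
\emph{matrix} coefficients. Here only real scalar coefficients are available,
and the target algebra need not have a trace. For other undecidability results
on matrices of unrestricted size, see \cite{KT18,MSZ23}.

\subsection*{Guide to the introduction}
Subsection~\ref{ssec:notation} fixes terminology and lists the results we quote.
The three theorems, with a sketch of the method, are in
Subsection~\ref{ssec:main}. Subsection~\ref{ssec:guide} describes the later
sections.

\subsection{Notation}\label{ssec:notation}
A normed space $X$ is \emph{finitely representable} in a normed space $Y$ if,
for each finite-dimensional $E\subseteq X$ and each $\varepsilon>0$, there is a
linear $T:E\to Y$ with $\|x\|\le\|Tx\|\le(1+\varepsilon)\|x\|$. When $X$ is a
real space, $T$ is real-linear. When $X$ is a whole predual, $T$ is
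complex-linear.

A \emph{tracial algebra} $(M,\tau)$ is a von Neumann algebra with a faithful
normal tracial state. We identify its predual $M_*$ with $L_1(M)$. The
\emph{Gram matrix} of projections $p_1,\dots,p_k\in M$ is
$[\tau(p_ip_j)]_{i,j}$. An element $u$ of a von Neumann algebra $N$
\emph{commutes} with $\omega\in N_*$ if $\omega(ux)=\omega(xu)$ for all
$x\in N$. We write $q^\perp=1-q$. Inner products are linear in the first
variable.

A \emph{norm inequality in $d$ variables} is an expression
\begin{equation}\label{eq:ineq}
 \sum_{l=1}^{m}\gamma_l\,
 \big\|z_{l,1}A_1+\dots+z_{l,d}A_d\big\|_1\ \ge\ 0,
 \qquad \gamma_l\in\Q,\quad z_l\in\Q^d.
\end{equation}
It is \emph{valid} if it holds, with the trace norm, for all complex square
matrices $A_1,\dots,A_d$ of any common size. Replacing $A_j$ by
$\left(\begin{smallmatrix}0&A_j\\A_j^*&0\end{smallmatrix}\right)$ shows that it
is enough to test Hermitian matrices.

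\subsubsection{Quoted results}
Besides basic modular theory \cite{Tak03}, we use the following. Recall that a
$C^*$-algebra is QWEP if it is a quotient of one with the weak expectation
property, and let $\mathcal R^\omega$ be an ultrapower of the hyperfinite
$\mathrm{II}_1$ factor.

\begin{enumerate}[(K1)]\itemsep=3pt
\item\label{K1}
A von Neumann algebra is QWEP if and only if its predual is finitely
representable in $S_1$. A tracial algebra with separable predual is QWEP if and
only if it has a trace-preserving embedding in $\mathcal R^\omega$
\cite{Kir93,Oz04}.
\item\label{K2}
Some $\mathrm{II}_1$ factor with separable predual does not embed in
$\mathcal R^\omega$ \cite{JNVWY20}.
\item\label{K3}
A Banach space ultrapower of $N_*$ is the predual of a von Neumann algebra
\cite{Gro84,Ray02}. Like every ultrapower, it is finitely representable in the
original space.
\item\label{K4}
Every two-dimensional real normed space embeds isometrically in $L_1[0,1]$
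\cite[Corollary 2]{Lin64}.
\item\label{K5}
If $\Phi$ is a Jordan $*$-homomorphism from a $C^*$-algebra to a von Neumann
algebra, there is a central projection $z$ of the von Neumann algebra generated
by its range such that $z\Phi$ is a homomorphism and $z^\perp\Phi$ is an
antihomomorphism \cite{Sto65}.
\end{enumerate}

\subsection{Main results}\label{ssec:main}
The first theorem locates the failure of finite representability.

\begin{thm}\label{thm:three}
There are a $\mathrm{II}_1$ factor $M$ with separable predual and positive
elements $a_1,a_2,a_3\in M$ with the following properties:
\begin{enumerate}[\rm(i)]\itemsep=3pt
\item the real span of $a_1,a_2,a_3$ in $L_1(M)$ is not finitely representable
in $S_1$;
\item some valid norm inequality in three variables fails for $a_1,a_2,a_3$ in
$L_1(M)$.
\end{enumerate}
Neither property can occur with two elements in place of three.
\end{thm}

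The second theorem compares two arbitrary preduals. Its proof does not use
\cite{JNVWY20}.

\begin{thm}\label{thm:local}
For von Neumann algebras $M$ and $N$, with $M$ properly infinite, the following
are equivalent:
\begin{enumerate}[\rm(i)]\itemsep=3pt
\item $M_*$ is finitely representable in $N_*$;
\item every real subspace of $M_*$ of dimension at most three is finitely
representable in $N_*$.
\end{enumerate}
\end{thm}

The third theorem shows that the same threshold governs decidability.

\begin{thm}\label{thm:undec}
The set of valid norm inequalities in three variables is not recursively
enumerable. The set of valid norm inequalities in two variables is decidable.
\end{thm}

\begin{remark}
We record some complements.
\begin{enumerate}[\rm(a)]\itemsep=3pt
\item Take $N=\cB(\ell_2)$ in Theorem~\ref{thm:local}. By \ref{K1}, a von Neumann
algebra $M$ is QWEP if and only if every three-dimensional real subspace of
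$(M\vt\cB(\ell_2))_*$ is finitely representable in $S_1$.
\item Theorem~\ref{thm:local} has a version for tracial algebras, in which one
passes to matrices over $M$; see Proposition~\ref{prop:tracial}.
\item The inequality in Theorem~\ref{thm:three} comes from \ref{K2} and a
separation argument. We do not write it down or bound its number of terms.
\item By Theorem~\ref{thm:undec}, no sound and effectively checkable system of
certificates proves all valid norm inequalities in three variables.
\end{enumerate}
\end{remark}

\begin{remark}[What is new]
The passage from Gram matrices to Jordan embeddings in
Section~\ref{sec:local} adapts an argument of Kirchberg \cite{Kir93}; see
\cite{DP16} for Gram matrices of projections in connection with Connes' problem.
The quadratic form in Lemma~\ref{lem:second} is the familiar variational
expression for the quantum Fisher information, cf.\ \cite{BC94}.

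The new ingredient is a way to fit any number of projections into three
dimensions. We use two commuting elements $\rho,a$ with $k$ joint eigenspaces,
and a third element $b$ whose blocks carry the products $p_ip_j$. The second
derivative in $y$ of $\|a-s\rho+yb\|_1$ is a piecewise rational function of $s$.
The eigenvalues of $\rho$ are chosen so that each pair $i<j$ has a pole of its
own. In an unknown isometric copy, the contribution of a pair might still be
imitated by a chain of intermediate pairs. The inequality $0\le b\le\rho$,
together with the strict concavity of $t\mapsto t/(t+\kappa)$, excludes all such
chains at once.
\end{remark}

\subsection{Reader's guide}\label{ssec:guide}
Section~\ref{sec:norming} contains three lemmas on the norm of a predual. In
Section~\ref{sec:encode} we attach a seminorm on $\R^3$ to a Gram matrix. The
rigidity theorem, Proposition~\ref{prop:rigid}, is proved in
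Section~\ref{sec:rigid}. Theorems~\ref{thm:local}, \ref{thm:three} and
\ref{thm:undec} are deduced in Sections~\ref{sec:local}, \ref{sec:three} and
\ref{sec:undec}, respectively.

\section{Flat Pieces and Second Variation of the Norm}\label{sec:norming}

Throughout this section $N$ is an arbitrary von Neumann algebra. We show that a
polygonal plane in $N_*$ comes from a partition of the identity
(Lemma~\ref{lem:polygon}), and we compute the norm to second order in a
transversal direction (Lemma~\ref{lem:second}). Recall that a self-adjoint
$\omega\in N_*$ attains its norm at a self-adjoint contraction.

\begin{lemma}\label{lem:norming}
Let $\omega\in N_*$ and let $v\in N$ be a contraction with
$\omega(v)=\|\omega\|$. Then $\omega(\,\cdot\,v)$ is positive, and
$\omega(xv^*v)=\omega(x)$ for all $x\in N$. If $\omega$ and $v$ are
self-adjoint, then $v$ commutes with $\omega$.
\end{lemma}

\begin{proof}
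By polar decomposition, $\omega(x)=\la x\xi,\eta\ra$ in some normal
representation, with $\|\xi\|^2=\|\eta\|^2=\|\omega\|$. Equality in the
Cauchy--Schwarz inequality gives $v\xi=\eta$ and $v^*\eta=\xi$. The first two
claims follow. In the self-adjoint case, positivity of $\omega(\,\cdot\,v)$
gives $\omega(xv)=\overline{\omega(x^*v)}=\omega(vx)$.
\end{proof}

\begin{lemma}\label{lem:polygon}
Let $t_1<\dots<t_k$ and $m_1,\dots,m_k\ge0$. Suppose $\varphi\in N_*$ is
positive and faithful, $t_1\varphi\le\alpha\le t_k\varphi$, and
\[
 \|\alpha-s\varphi\|\ =\ \sum_{j=1}^k m_j|t_j-s|\qquad(s\in\R).
\]
Then there are orthogonal projections $f_1,\dots,f_k$ with sum $1$, commuting
with $\varphi$, such that $\varphi(f_j)=m_j$ and
$\alpha=\sum_j t_j\varphi(f_j\,\cdot\,)$.
\end{lemma}

\begin{proof}
For $1\le l<k$, choose a self-adjoint contraction $u_l$ at which
$\alpha-s\varphi$ attains its norm when $s$ is the midpoint of $[t_l,t_{l+1}]$.
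On this interval the affine function $s\mapsto(\alpha-s\varphi)(u_l)$ is
dominated by the norm, which is also affine. They agree at the midpoint, hence
throughout. Apply Lemma~\ref{lem:norming} at both endpoints. By linearity, $u_l$
commutes with $\varphi$ and $\alpha$, and $\varphi(u_l^2)=\varphi(1)$. Thus
$u_l^2=1$. Put $q_l=(1-u_l)/2$, $q_0=0$ and $q_k=1$. The positivity assertion of
Lemma~\ref{lem:norming} and the hypothesis give
\begin{equation}\label{eq:corners}
 \alpha\le t_l\varphi\ \text{ on } q_lNq_l,
 \qquad
 \alpha\ge t_l\varphi\ \text{ on } q_{l-1}^\perp Nq_{l-1}^\perp
 \qquad(1\le l\le k).
\end{equation}

We claim $q_l\le q_{l+1}$. Only $1\le l\le k-2$ needs proof. Let
$\omega=\alpha-t_{l+1}\varphi$ and $x=q_lq_{l+1}^\perp q_l$. Both projections
commute with $\omega$, so \eqref{eq:corners} yields
\[
 0\ \le\ \omega(q_{l+1}^\perp q_lq_{l+1}^\perp)\ =\ \omega(x)
 \ \le\ (t_l-t_{l+1})\varphi(x).
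\]
Hence $x=0$, as claimed.

Set $f_j=q_j-q_{j-1}$. By \eqref{eq:corners}, $\alpha=t_j\varphi$ on $f_jNf_j$.
Since the $f_j$ commute with $\alpha$ and $\varphi$, the formula for $\alpha$
follows. Finally $\|\alpha-s\varphi\|=\sum_j\varphi(f_j)|t_j-s|$, so
$\varphi(f_j)=m_j$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\chi,\psi\in N_*$ be positive, with $\delta\psi\le\chi$ for some
$\delta>0$. Let $q$ be a projection commuting with $\chi$. Put $u_0=1-2q$,
$\omega=\chi(u_0\,\cdot\,)$, and
\[
 F(K)\ =\ 2\re\psi(K)-\tfrac12\chi(KK^*+K^*K)\qquad(K\in q^\perp Nq).
\]
Then $0\le\sup F\le2\psi(1)/\delta$, and the remainder
$R(y)=\|\omega+y\psi\|-\chi(1)-y\psi(u_0)$ satisfies, for real $y$,
\begin{align}
 R(y)\ &\le\ \frac{y^2\sup F}{1-|y|/\delta}
   &&\text{if } |y|<\delta,\label{eq:upper}\\
 R(y)\ &\ge\ y^2F(K)-|y|^3\|K\|^2\psi(1)-y^4\|K\|^4\chi(1)
   &&\text{if } |y|\,\|K\|\le1.\label{eq:lower}
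\end{align}
In particular, $R(y)/y^2\to\sup F$ as $y\to0$.
\end{lemma}

\begin{proof}
The bound on $\sup F$ follows from $|\psi(K)|^2\le\psi(1)\chi(K^*K)/\delta$.

Let $u$ be a self-adjoint contraction. Write $K=q^\perp uq$,
$q^\perp uq^\perp=q^\perp-X_+$ and $quq=-q+X_-$, so that $X_\pm\ge0$. The
diagonal blocks of $u^2\le1$ give $KK^*\le2X_+$ and $K^*K\le2X_-$. Moreover,
\[
 \omega(u)=\chi(1)-\chi(X_++X_-),\qquad
 \psi(u)=\psi(u_0)+\psi(X_--X_+)+2\re\psi(K).
\]
For $0<|y|<\delta$ and $\varepsilon=1-|y|/\delta$, it follows that
\[
 (\omega+y\psi)(u)-\chi(1)-y\psi(u_0)
 \ \le\ 2y\re\psi(K)-\frac\varepsilon2\,\chi(KK^*+K^*K)
 \ =\ \frac{y^2}{\varepsilon}\,F\Big(\frac{\varepsilon K}{y}\Big).
\]
Taking the supremum over $u$ proves \eqref{eq:upper}.

For \eqref{eq:lower}, let $Y=y(K+K^*)$ and $T=(1-Y^2)^{1/2}$. As $Y$
anticommutes with $u_0$, the operator $u=u_0T+Y$ is a self-adjoint unitary. We
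have
\[
 \omega(u)=\chi(T),\qquad
 \psi(u)=\psi(u_0)+2y\re\psi(K)-\psi(u_0(1-T)).
\]
Now use $T\ge1-\frac12Y^2-\frac12Y^4$ and $\|1-T\|\le\|Y\|^2=y^2\|K\|^2$.
\end{proof}

\section{Encoding a Gram Matrix in a Seminorm}\label{sec:encode}

Here we single out the features of a seminorm on $\R^3$ that store a Gram
matrix. Proposition~\ref{prop:model} constructs a seminorm with these features
from any family of projections whose sum is an integer multiple of the identity.

Fix integers $n\ge1$ and $k\ge2$. A real symmetric $k\times k$ matrix $c$ is
\emph{admissible} if
\[
 0\le c_{ij}\le1,\qquad \sum_{i}c_{ij}=nc_{jj}\quad(1\le j\le k),
 \qquad \sum_jc_{jj}=n.
\]
The Gram matrix of projections with sum $n\cdot1$ is admissible.

\subsection{The parameters}
For $1\le j\le k$ and $i<j$, put
\[
 \lambda_j=2^{k+1}-2^j,\qquad t_j=4^j/\lambda_j,\qquad \kappa_{ij}=2^i+2^j.
\]
Then $0<t_1<\dots<t_k$, and the positive numbers $\kappa_{ij}$ are pairwise
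distinct. The purpose of this choice is the identity
\begin{equation}\label{eq:D}
 D_{ij}(s)\ :=\ \lambda_j(t_j-s)+\lambda_i(s-t_i)
 \ =\ (2^j-2^i)(s+\kappa_{ij}).
\end{equation}
Given an admissible $c$, set
\[
 m_j=\lambda_jc_{jj},\qquad
 W_{ij}=\frac{\lambda_i\lambda_jc_{ij}}{n^2(2^j-2^i)},\qquad
 h(s)=\sum_jm_j|t_j-s|.
\]
For $s\notin\{t_1,\dots,t_k\}$, set
\[
 L(s)=\frac1n\sum_jm_j\sgn(t_j-s),\qquad
 Q(s)=2\sum_{t_i<s<t_j}\frac{W_{ij}}{s+\kappa_{ij}},
\]
and
\[
 \delta_s=\min_j|t_j-s|,\qquad
 C_s=k^3(t_k+|s|)\,\delta_s^{-3}\sum_j\lambda_j .
\]
Note that $h,L,Q$ are linear in $c$, while $\delta_s$ and $C_s$ do not depend on
$c$.

\begin{defn}\label{def:encode}
A seminorm $\nu$ on $\R^3$ \emph{encodes} $c$ if
\begin{enumerate}[(E1)]\itemsep=3pt
\item\label{E1} $\nu(0,0,1)+\nu(1,0,-1)=\nu(1,0,0)$;
\item\label{E2} $\nu(-s,1,0)=h(s)$ for all $s\in\Q$;
\item\label{E3} for all $s\in\Q\setminus\{t_1,\dots,t_k\}$ and all rational $y$
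with $|y|\le\delta_s/(2k)$,
\[
 \big|\,\nu(-s,1,y)-h(s)-yL(s)-y^2Q(s)\,\big|\ \le\ C_s|y|^3.
\]
\end{enumerate}
\end{defn}

The explicit error term matters only in Section~\ref{sec:undec}.

\subsection{The model}
Let $p_1,\dots,p_k$ be projections in a tracial algebra $(M,\tau)$ with
$\sum_jp_j=n\cdot1$. Give $M_k(M)$ the trace
$\Tr[x_{ij}]=\sum_j\tau(x_{jj})$. Let $e_j$ be the matrix with $p_j$ in position
$(j,j)$ and zeros elsewhere, and let $e=\sum_je_j$. The matrix
$\beta=\frac1n[p_ip_j]_{i,j}$ is a projection with $\beta\le e$. Define the
positive elements
\begin{equation}\label{eq:model}
 \rho=\sum_j\lambda_je_j,\qquad a=\sum_jt_j\lambda_je_j,\qquad
 b=\rho^{1/2}\beta\rho^{1/2}.
\end{equation}

\begin{prop}\label{prop:model}
The seminorm $\nu(r,x,y)=\Tr|r\rho+xa+yb|$ encodes the Gram matrix $c$ of
$p_1,\dots,p_k$.
\end{prop}

\begin{proof}
Condition \ref{E1} holds because $0\le b\le\rho$, and \ref{E2} is immediate.

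For \ref{E3}, apply Lemma~\ref{lem:second} in $eM_k(M)e$ with
\[
 \chi=\Tr(|a-s\rho|\,\cdot\,),\qquad \psi=\Tr(b\,\cdot\,),\qquad
 q=\sum_{t_j<s}e_j,\qquad \delta=\delta_s.
\]
Then $\chi(1)=h(s)$ and $\psi(u_0)=L(s)$. Writing $K_{ji}=e_jKe_i$ and
$b_{ji}=e_jbe_i$,
\[
 F(K)\ =\ \sum_{t_i<s<t_j}\Big(2\re\Tr(b_{ji}^*K_{ji})
      -\tfrac12D_{ij}(s)\Tr(K_{ji}^*K_{ji})\Big).
\]
The maximum is attained at $K_{ji}=2b_{ji}/D_{ij}(s)$. Since
$\Tr(b_{ji}^*b_{ji})=\lambda_i\lambda_jc_{ij}/n^2$, it equals $Q(s)$ by
\eqref{eq:D}.

We have $\|b_{ji}\|\le\sqrt{\lambda_i\lambda_j}$ and
$D_{ij}(s)\ge\delta(\lambda_i+\lambda_j)$. So each block of the maximizer has
norm at most $1/\delta$, and $\|K\|\le k/\delta$. Also
\[
 \psi(1)\le\sum_j\lambda_j,\qquad
 \chi(1)\le(t_k+|s|)\sum_j\lambda_j,\qquad \delta\le t_k+|s|.
\]
For $|y|\le\delta/(2k)$, these bounds turn \eqref{eq:upper} and
\eqref{eq:lower} into \ref{E3}.
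\end{proof}

\section{Rigidity}\label{sec:rigid}

This section contains the converse of Proposition~\ref{prop:model}, which is the
core of the paper. The algebra $N$ below is arbitrary; the trace is part of the
conclusion.

\begin{prop}\label{prop:rigid}
Let $N$ be a von Neumann algebra and $\omega_1,\omega_2,\omega_3\in N_*$.
Suppose that
\[
 \nu(r,x,y)\ =\ \|r\omega_1+x\omega_2+y\omega_3\|
\]
encodes an admissible matrix $c$. Then there is a tracial algebra $(P,\theta)$
such that $P_*$ embeds complex-linearly and isometrically in $N_*$, and $P$
contains projections $\hat p_1,\dots,\hat p_k$ with Gram matrix $c$.
\end{prop}

We divide the proof into five steps.

\subsection{Reduction to positive functionals}
By continuity, \ref{E2} holds for all real $s$. Letting $s\to\infty$ gives
$\|\omega_1\|=\sum_jm_j>0$. By \ref{E1} and \ref{E2}, the norms add in both of
the decompositions
\[
 \omega_1=\omega_3+(\omega_1-\omega_3),\qquad
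 (t_k-t_1)\omega_1=(\omega_2-t_1\omega_1)+(t_k\omega_1-\omega_2).
\]
Choose a contraction $v\in N$ with $\omega_1(v)=\|\omega_1\|$. Each of the four
summands then attains its norm at $v$. Put
\[
 \varphi=\omega_1(\,\cdot\,v),\qquad \alpha=\omega_2(\,\cdot\,v),\qquad
 \psi=\omega_3(\,\cdot\,v).
\]
Lemma~\ref{lem:norming} gives $0\le\psi\le\varphi$ and
$t_1\varphi\le\alpha\le t_k\varphi$. It also gives
$\omega(\,\cdot\,v^*v)=\omega$ for the four summands, hence for every $\omega$
in their span. Therefore $\omega\mapsto\omega(\,\cdot\,v)$ is isometric on that
span, and $\nu(r,x,y)=\|r\varphi+x\alpha+y\psi\|$.

Replace $N$ by its corner at the support of $\varphi$. This changes none of these
norms, and the predual of a corner embeds isometrically in $N_*$. We may thus
assume that $\varphi$ is faithful. Let $f_1,\dots,f_k$ be the projections from
Lemma~\ref{lem:polygon}.

\subsection{The spectral measures \texorpdfstring{$\mu_{ij}$}{mu}}
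Let $\xi$ be the GNS vector of $\varphi$, with modular operator $\Delta$ and
conjugation $J$. Since $0\le\psi\le\varphi$, there is $B'\in N'$ with
$0\le B'\le1$ and $\psi(x)=\la x\xi,B'\xi\ra$. Then $B=JB'J$ lies in $N$ and
\[
 0\le B\le1,\qquad \psi(x)=\la x\xi,\Delta^{1/2}B\xi\ra .
\]
Write $x_{ji}=f_jxf_i$ for $x\in N$.

The $f_j$ commute with $\varphi$, so they are fixed by the modular group. Hence
the closures of the spaces $f_jNf_i\xi$ are mutually orthogonal and reduce
$\Delta$. Projecting the core $N\xi$ shows that $f_jNf_i\xi$ is a core for the
corresponding restriction of $\Delta^{1/2}$. For $i<j$, let $\mu_{ij}$ be the
spectral measure of $\Delta$ at the vector $B_{ji}\xi$. It is a finite measure
on $(0,\infty)$ with
\begin{equation}\label{eq:moments}
 \int d\mu_{ij}(r)=\varphi(B_{ij}B_{ji}),\qquad
 \int r\,d\mu_{ij}(r)=\varphi(B_{ji}B_{ij}).
\end{equation}

For rational $s\notin\{t_1,\dots,t_k\}$, apply Lemma~\ref{lem:second} with
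\[
 \chi=\sum_j|t_j-s|\,\varphi(f_j\,\cdot\,),\qquad q=\sum_{t_j<s}f_j,\qquad
 \delta=\delta_s,
\]
so that $\omega=\alpha-s\varphi$. Comparison with \ref{E3} gives
$\psi(u_0)=L(s)$ and $\sup F=Q(s)$. The jumps of the first identity at the $t_j$
give $\psi(f_j)=m_j/n$. Since $\Delta f_j\xi=f_j\xi$, this says
\begin{equation}\label{eq:diag}
 \varphi(B_{jj})=m_j/n.
\end{equation}

To interpret the second identity, put $\eta_{ji}=K_{ji}\xi$ and recall that
$\varphi(K_{ji}K_{ji}^*)=\|\Delta^{1/2}\eta_{ji}\|^2$. Then
\[
 F(K)=\sum_{t_i<s<t_j}\Big(2\re\la\eta_{ji},\Delta^{1/2}B_{ji}\xi\ra
  -\tfrac{t_j-s}2\|\Delta^{1/2}\eta_{ji}\|^2
  -\tfrac{s-t_i}2\|\eta_{ji}\|^2\Big).
\]
The $\eta_{ji}$ range independently over cores, so we may maximize each term by
completing the square. The result is
\begin{equation}\label{eq:stieltjes}
 \sum_{t_i<s<t_j}\int\frac{r\,d\mu_{ij}(r)}{(t_j-s)r+s-t_i}
 \ =\ \sum_{t_i<s<t_j}\frac{W_{ij}}{s+\kappa_{ij}}.
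\end{equation}

\subsection{Matching the poles}
Fix $1\le l<k$. Let $s_0$ be the midpoint of $(t_l,t_{l+1})$ and let $\delta$ be
half its length. For $i\le l<j$ and $r>0$, put
\[
 d_{ij}(r)=(t_j-s_0)r+s_0-t_i\ \ge\ \delta(1+r),\qquad
 z_{ij}(r)=\frac{1-r}{d_{ij}(r)}.
\]
The denominator on the left of \eqref{eq:stieltjes} is
$d_{ij}(r)\big(1+z_{ij}(r)(s-s_0)\big)$. So on $(t_l,t_{l+1})$ the left side is
\[
 \int\frac{d\zeta(z)}{1+z(s-s_0)},
\]
where $\zeta$ is the sum, over $i\le l<j$, of the images under $z_{ij}$ of the
measures $r\,d_{ij}(r)^{-1}d\mu_{ij}(r)$. This is a finite positive measure on
$[-1/\delta,1/\delta]$. It is determined by its moments, and hence by the Taylor
series of the integral at $s_0$.

Let $\Pi=\{\kappa_{ij}:i<j\}$. The right side of \eqref{eq:stieltjes} has the
same form, for a measure carried by the points $1/(s_0+\kappa)$ with
$\kappa\in\Pi$. Both sides are analytic on the interval and agree at its
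rational points. Therefore $\zeta$ is carried by these points too. The equation
$z_{ij}(r)=1/(s_0+\kappa)$ has the unique solution
\[
 r_{ij}(\kappa)=\frac{t_i+\kappa}{t_j+\kappa}\ \in\ (0,1).
\]
As the measures making up $\zeta$ are positive, every $\mu_{ij}$ is carried by
$\{r_{ij}(\kappa):\kappa\in\Pi\}$.

For $r=r_{ij}(\kappa)$, define
\[
 w_{ij}(\kappa)\ =\ \frac{r}{1-r}\,\mu_{ij}(\{r\})\ \ge\ 0.
\]
For this $r$ we have $(t_j-s)r+s-t_i=(1-r)(s+\kappa)$. Compare the coefficients
of $1/(s+\kappa)$ in \eqref{eq:stieltjes}. Because the $\kappa_{i'j'}$ are
distinct, we obtain, for all $i'<j'$ and $1\le l<k$,
\begin{equation}\label{eq:flux}
 \sum_{i\le l<j}w_{ij}(\kappa_{i'j'})\ =\
 \begin{cases}W_{i'j'}&\text{if } i'\le l<j',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In the same notation, \eqref{eq:moments} becomes
\begin{equation}\label{eq:loads}
 \varphi(B_{ij}B_{ji})=\sum_{\kappa\in\Pi}w_{ij}(\kappa)\frac{t_j-t_i}{t_i+\kappa},
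 \qquad
 \varphi(B_{ji}B_{ij})=\sum_{\kappa\in\Pi}w_{ij}(\kappa)\frac{t_j-t_i}{t_j+\kappa}.
\end{equation}

\subsection{The concavity argument}
Equation \eqref{eq:flux} does not yet identify the $w_{ij}$, since the interval
$[t_{i'},t_{j'}]$ might be covered by several shorter intervals. To rule this
out, we estimate
\[
 \Sigma\ =\ \sum_jt_j\sum_{i\ne j}\varphi(B_{ji}B_{ij})
\]
from both sides.

\subsubsection{The upper bound}
From \eqref{eq:diag} and $\varphi(f_j)=m_j$,
\begin{align*}
 \sum_{i\ne j}\varphi(B_{ji}B_{ij})
 &=\varphi(f_jB^2f_j)-\varphi(B_{jj}^2)\\
 &=\frac{n-1}{n^2}\,m_j-\varphi\big(f_j(B-B^2)f_j\big)
   -\varphi\big((B_{jj}-\tfrac1nf_j)^2\big).
\end{align*}
Since $0\le B\le1$, $t_j>0$ and $\varphi$ is faithful, it follows that
\begin{equation}\label{eq:Supper}
 \Sigma\ \le\ \frac{n-1}{n^2}\sum_jt_jm_j,
\end{equation}
with equality only if $B^2=B$ and $B_{jj}=f_j/n$ for all $j$.

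\subsubsection{The lower bound}
For $\kappa>0$, the function $H_\kappa(t)=t/(t+\kappa)$ is strictly concave on
$(0,\infty)$. By \eqref{eq:loads},
\begin{equation}\label{eq:trapezoid}
 \Sigma\ =\ \sum_{\kappa\in\Pi}\ \sum_{i<j}
 w_{ij}(\kappa)\,(t_j-t_i)\big(H_\kappa(t_i)+H_\kappa(t_j)\big).
\end{equation}
Fix $\kappa=\kappa_{i'j'}$, and let $G$ be the affine function that agrees with
$H_\kappa$ at $t_{i'}$ and $t_{j'}$. By \eqref{eq:flux}, $w_{ij}(\kappa)=0$
unless $i'\le i<j\le j'$. For such $i,j$,
\[
 (t_j-t_i)\big(H_\kappa(t_i)+H_\kappa(t_j)\big)\ \ge\ 2\int_{t_i}^{t_j}G(t)\,dt,
\]
with strict inequality unless $(i,j)=(i',j')$. Multiply by $w_{ij}(\kappa)$, sum,
and use \eqref{eq:flux} again. The inner sum in \eqref{eq:trapezoid} is at least
\[
 2W_{i'j'}\int_{t_{i'}}^{t_{j'}}G(t)\,dt
 \ =\ W_{i'j'}(t_{j'}-t_{i'})\big(H_\kappa(t_{i'})+H_\kappa(t_{j'})\big).
\]
Evaluating \eqref{eq:D} at $t_i$ and at $t_j$ gives
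\begin{equation}\label{eq:values}
 W_{ij}\frac{t_j-t_i}{t_i+\kappa_{ij}}=\frac{\lambda_ic_{ij}}{n^2},\qquad
 W_{ij}\frac{t_j-t_i}{t_j+\kappa_{ij}}=\frac{\lambda_jc_{ij}}{n^2},\qquad
 r_{ij}(\kappa_{ij})=\frac{\lambda_j}{\lambda_i}.
\end{equation}
Summing over $\kappa$, and using $\sum_{i\ne j}c_{ij}=(n-1)c_{jj}$, we find
\begin{equation}\label{eq:Slower}
 \Sigma\ \ge\ \frac1{n^2}\sum_{i<j}(t_i\lambda_i+t_j\lambda_j)c_{ij}
 \ =\ \frac{n-1}{n^2}\sum_jt_jm_j,
\end{equation}
with equality only if $w_{ij}(\kappa)=0$ whenever $\kappa\ne\kappa_{ij}$.

\subsubsection{Equality}
The bounds \eqref{eq:Supper} and \eqref{eq:Slower} coincide, so equality holds
in both. Now \eqref{eq:flux} gives $w_{ij}(\kappa_{ij})=W_{ij}$. In view of
\eqref{eq:loads} and \eqref{eq:values}, we have proved, for all $j$ and all
$i<j$,
\begin{equation}\label{eq:structure}
 B^2=B,\qquad B_{jj}=\frac{f_j}n,\qquad
 \Delta B_{ji}\xi=\frac{\lambda_j}{\lambda_i}B_{ji}\xi,\qquad
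 \varphi(B_{ij}B_{ji})=\frac{\lambda_ic_{ij}}{n^2}.
\end{equation}

\subsection{The trace and the projections}
Let $Z=\sum_j\lambda_j^{-1}f_j$ and $\theta=\varphi(Z\,\cdot\,)$. This is a
faithful normal positive functional. As $Z$ commutes with $\varphi$, its modular
group is
\[
 \sigma_\ell^\theta(x)=Z^{\mathrm i\ell}\sigma_\ell^\varphi(x)Z^{-\mathrm i\ell}
 \qquad(\ell\in\R).
\]
By \eqref{eq:structure},
$\sigma_\ell^\varphi(B_{ji})=(\lambda_j/\lambda_i)^{\mathrm i\ell}B_{ji}$ for
$i<j$. Thus $\sigma^\theta$ fixes every $B_{ji}$ and every $f_j$. So $B$ and the
$f_j$ belong to the centralizer $N_\theta$, on which $\theta$ is a trace.

Since $\theta(B)=\frac1n\sum_jc_{jj}=1$, the corner $P=BN_\theta B$ is a tracial
algebra under $\theta$. By Takesaki's theorem there is a normal conditional
expectation $\cE:N\to N_\theta$. Composition with the normal contractive
projection $x\mapsto B\cE(x)B$ embeds $P_*$ isometrically in $N_*$.

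Finally, put $\hat p_j=nBf_jB\in P$. It is a projection because
$f_jBf_j=f_j/n$. We have $\theta(\hat p_j)=\theta(f_j)=c_{jj}$ and, for $i<j$,
\[
 \theta(\hat p_i\hat p_j)=n^2\,\theta(B_{ij}B_{ji})
 =n^2\lambda_i^{-1}\varphi(B_{ij}B_{ji})=c_{ij}.
\]
This proves Proposition~\ref{prop:rigid}.\qed

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We treat tracial algebras first, and then reduce to that case through the
continuous core.

\begin{prop}\label{prop:tracial}
Let $(M,\tau)$ be a tracial algebra and $N$ a von Neumann algebra. Suppose that,
for every $k$, the real span in $L_1(M_k(M))$ of any three positive elements of
$M_k(M)$ is finitely representable in $N_*$. Then $L_1(M)$ is finitely
representable in $N_*$.
\end{prop}

\begin{proof}
Let $\cF$ be a set of $n\ge1$ projections in $M$. Listing them together with
their complements gives $k=2n$ projections with sum $n\cdot1$. By hypothesis,
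the real span of the elements \eqref{eq:model} embeds isometrically in an
ultrapower of $N_*$, which is a predual by \ref{K3}.
Propositions~\ref{prop:model} and \ref{prop:rigid} now provide a tracial algebra
$(P_\cF,\theta_\cF)$ and projections $\hat p_\cF\in P_\cF$, for $p\in\cF$, such
that $L_1(P_\cF)$ is finitely representable in $N_*$ and
\[
 \theta_\cF(\hat p_\cF\hat q_\cF)=\tau(pq)\qquad(p,q\in\cF).
\]

Let $(P,\theta)$ be the tracial ultraproduct of the $P_\cF$ along a cofinal
ultrafilter on the finite sets $\cF$. The $L_1$-norm of an element of $P$ is the
limit of the $L_1$-norms of its representatives, and $P$ is dense in $L_1(P)$.
Hence $L_1(P)$ is finitely representable in $N_*$. It remains to embed $L_1(M)$
isometrically in $L_1(P)$.

Each projection $p\in M$ gives a projection $\hat p=(\hat p_\cF)_\cF\in P$, and
$\theta(\hat p\hat q)=\tau(pq)$. So $p\mapsto\hat p$ extends to a linear isometry
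$\Phi:L_2(M)\to L_2(P)$. It sends $1$ to $1$, and orthogonal projections to
orthogonal projections. Consequently, if $x=x^*$ has finite spectrum, then
$\Phi(x)$ is self-adjoint and
\[
 \|\Phi(x)\|\le\|x\|,\qquad \Phi(x^2)=\Phi(x)^2,\qquad \theta(\Phi(x))=\tau(x).
\]
These properties pass to all self-adjoint $x\in M$ by norm approximation. Thus
$\Phi:M\to P$ is a trace-preserving Jordan $*$-homomorphism.

With $z$ as in \ref{K5}, we have $|\Phi(x)|=z\Phi(|x|)+z^\perp\Phi(|x^*|)$ for
$x\in M$. The functional $\theta(z^\perp\Phi(\,\cdot\,))$ is tracial, so it takes
the same value at $|x|$ and $|x^*|$. Therefore
$\theta(|\Phi(x)|)=\theta(\Phi(|x|))=\tau(|x|)$, and $\Phi$ extends to the
required isometry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Only (ii)$\Rightarrow$(i) needs proof. We use a standard observation. Suppose a
weak-$*$ closed $*$-subalgebra $M_1$ of a von Neumann algebra $M_2$ is the range
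of a contractive projection, not necessarily normal. Composition with the
projection embeds $(M_1)_*$ isometrically in $((M_2)_*)^{**}$. By local
reflexivity, $(M_1)_*$ is finitely representable in $(M_2)_*$.

Let $\widetilde M$ be the crossed product of $M$ by the modular group of a
faithful normal semifinite weight. It has a faithful normal semifinite trace. In
the chain
\[
 M\ \subseteq\ \widetilde M\ \subseteq\ M\vt\cB(L_2(\R)),
\]
each algebra is the fixed-point algebra of an action of $\R$ on the next
\cite[Chapters X and XII]{Tak03}. Averaging with an invariant mean gives
contractive projections onto both subalgebras.

Let $e\in\widetilde M$ be a nonzero projection of finite trace. Then
$M_k(e\widetilde Me)$ is the range of a contractive projection on
$M_k(M\vt\cB(L_2(\R)))$. The latter algebra is isomorphic to $M$, as $M$ is
properly infinite. So $L_1(M_k(e\widetilde Me))$ is finitely representable in
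$M_*$. By (ii) and Proposition~\ref{prop:tracial}, $L_1(e\widetilde Me)$ is
finitely representable in $N_*$. These spaces form a directed family with dense
union in $\widetilde M_*$. Hence $\widetilde M_*$ is finitely representable in
$N_*$, and by the observation so is $M_*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Restriction to $\Q^3$ identifies the seminorms on $\R^3$ with a closed convex
cone in $\R^{\Q^3}$, taken with the product topology. Let $\cK$ be the closure of
the set of seminorms
\[
 z\ \mapsto\ \|z_1A_1+z_2A_2+z_3A_3\|_1,
\]
where the $A_j$ are complex square matrices of a common size. Direct sums show
that $\cK$ is a convex cone. A \emph{rational form} is a functional
$\Lambda(\nu)=\sum_{l=1}^m\gamma_l\nu(z_l)$ with $\gamma_l\in\Q$ and
$z_l\in\Q^3$. The inequality \eqref{eq:ineq} is valid exactly when the
corresponding form is nonnegative on $\cK$.

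\begin{lemma}\label{lem:separate}
If $\cC$ is a compact convex set of seminorms disjoint from $\cK$, then some
rational form is nonnegative on $\cK$ and strictly negative on $\cC$.
\end{lemma}

\begin{proof}
The Hahn--Banach theorem gives a continuous functional $\Lambda_0$ with
$\Lambda_0\ge0$ on $\cK$ and $\Lambda_0\le-1$ on $\cC$. It is a finite real
combination of evaluations. Let $|\nu|$ be the sum of the values of $\nu$ at the
three coordinate vectors, and choose a rational $\varepsilon>0$ with
$\varepsilon|\nu|\le\frac14$ on $\cC$. Since $\nu(z)\le\|z\|_\infty|\nu|$, there
is a rational form $\Lambda_1$ with
$|\Lambda_1(\nu)-\Lambda_0(\nu)|\le\varepsilon|\nu|$ for every seminorm $\nu$.
The form $\Lambda_1(\nu)+\varepsilon|\nu|$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By \ref{K1} and \ref{K2}, there is a $\mathrm{II}_1$ factor $M_0$ with separable
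predual such that $L_1(M_0)$ is not finitely representable in $S_1$. Apply
Proposition~\ref{prop:tracial} with $N=\cB(\ell_2)$. For some $k$, the factor
$M=M_k(M_0)$ contains positive elements $a_1,a_2,a_3$ satisfying (i).

By \ref{K4}, every real normed space of dimension at most two is finitely
representable in $\ell_1\subseteq S_1$. So the $a_j$ are linearly independent,
and $\nu(z)=\|z_1a_1+z_2a_2+z_3a_3\|_1$ is a norm. Pointwise convergence of
seminorms on $\Q^3$ is uniform on the unit sphere of $\R^3$. Thus (i) implies
$\nu\notin\cK$, and Lemma~\ref{lem:separate} with $\cC=\{\nu\}$ gives (ii).

We have just seen that (i) cannot occur for two elements. Nor can (ii). Indeed,
a valid inequality in two variables holds for real scalars. By integration it
holds in $L_1[0,1]$, and by \ref{K4} it then holds in every normed space.
\end{proof}

\section{Proof of Theorem~\ref{thm:undec}}\label{sec:undec}

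The last paragraph shows that a norm inequality in two variables is valid if and
only if it holds for real scalars. That is a piecewise linear condition with
rational data, so it is decidable. We turn to three variables.

\subsection{Games}
A game has finite sets $X$ of questions and $O$ of answers, a rational
probability distribution on $X^2$, and a rule specifying the winning answers. We
may assume $|O|\ge2$. A \emph{tracial strategy} consists of projections
$p_{x,o}$ in a tracial algebra with $\sum_op_{x,o}=1$ for each $x$. It answers
$(o,o')$ to $(x,x')$ with probability $\tau(p_{x,o}p_{x',o'})$.

We use the main theorem of \cite{JNVWY20} in the following form. From a Turing
machine one can compute a game with these properties. If the machine halts, some
tracial strategy in a matrix algebra wins with probability $1$. If it does not
halt, every such strategy wins with probability at most $1/2$. The latter bound
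extends to tracial strategies in $\mathcal R^\omega$, since their Gram matrices
are limits of those of matrix strategies \cite{KPS18}.

Fix a machine and its game. Put $n=|X|$ and $k=|X||O|$. Let $\cP$ be the
rational polytope of symmetric matrices $c$, indexed by $X\times O$ and with
entries in $[0,1]$, that have winning probability $1$ and satisfy
\begin{equation}\label{eq:polytope}
 \sum_{o'}c_{(x,o),(x',o')}=c_{(x,o),(x,o)},\qquad
 \sum_{o}c_{(x,o),(x,o)}=1
\end{equation}
for all values of the free indices. Every $c\in\cP$ is admissible. Moreover,
projections with Gram matrix in $\cP$ form a tracial strategy. Indeed, the first
equation with $x'=x$ makes the projections belonging to one question orthogonal,
and the second makes their sum $1$.

\subsection{A compact set of seminorms}
Let $\cX$ be the set of pairs $(\nu,c)$ such that $c\in\cP$ and $\nu$ is a
seminorm encoding $c$. Conditions \ref{E1} and \ref{E2} imply
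\begin{equation}\label{eq:box}
 0\ \le\ \nu(z)\ \le\ (|z_1|+|z_2|+|z_3|)\sum_j\lambda_j(1+t_j).
\end{equation}
The seminorm axioms over $\Q$, the conditions defining $\cP$, conditions
\ref{E1}--\ref{E3}, and \eqref{eq:box} form a list of non-strict rational linear
inequalities. Each involves finitely many coordinates of $(\nu,c)$, and the list
can be enumerated from the machine. It defines $\cX$, which is therefore compact
and convex. Let $\cC$ be the projection of $\cX$ to the coordinate $\nu$.

\begin{lemma}\label{lem:halts}
The machine halts if and only if $\cC\cap\cK\ne\varnothing$.
\end{lemma}

\begin{proof}
If it halts, apply Proposition~\ref{prop:model} to a winning matrix strategy.

Conversely, let $\nu\in\cK$ encode some $c\in\cP$. A sequence of matrix triples
whose seminorms converge to $\nu$ defines three elements of an ultrapower of
$S_1$ with seminorm $\nu$. By \ref{K3} and Proposition~\ref{prop:rigid}, $c$ is
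the Gram matrix of projections in a tracial algebra whose predual is finitely
representable in $S_1$. The subalgebra they generate inherits this property, so
it embeds in $\mathcal R^\omega$ by \ref{K1}. We obtain a tracial strategy in
$\mathcal R^\omega$ that wins with probability $1$. Hence the machine halts.
\end{proof}

\subsection{Conclusion of the proof}
Suppose the valid inequalities in three variables could be enumerated. Given a
machine, search for a valid form $\Lambda$ and a finite part of the list defining
$\cX$ that is inconsistent with $\Lambda(\nu)\ge0$. Each candidate can be checked
by rational linear programming.

If the search succeeds, then $\cC\cap\cK=\varnothing$. Conversely, suppose
$\cC\cap\cK=\varnothing$. Lemma~\ref{lem:separate} gives a valid form $\Lambda$
that is negative on $\cC$. The box given by \eqref{eq:box} and $0\le c_{ij}\le1$
is compact, so finitely many inequalities from the list already contradict
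$\Lambda(\nu)\ge0$. The search therefore succeeds.

By Lemma~\ref{lem:halts}, the search succeeds exactly when the machine does not
halt. This is impossible, since the nonhalting machines are not recursively
enumerable.\qed

\section{Concluding Remarks and Two Problems}

The complex span of the elements in Theorem~\ref{thm:three} is not finitely
representable in $S_1$ either. The least \emph{complex} dimension of a
counterexample is thus two or three, and we do not know which. Our construction
does not reach complex planes, because a polygonal real plane as in
Lemma~\ref{lem:polygon} has a commutative complex span.

The method also depends on the flat faces of the unit ball of $L_1$, which are
absent when $1<p<\infty$. If $p$ is not an even integer, is there a
three-dimensional real subspace of a noncommutative $L_p$-space that is not
finitely representable in $S_p$?

\begin{thebibliography}{JNVWY20}

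\bibitem[BC94]{BC94}
S.~L. Braunstein and C.~M. Caves, \emph{Statistical distance and the geometry of
quantum states}, Phys. Rev. Lett. 72 (1994), 3439--3443.

\bibitem[Con76]{Con76}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976),
73--115.

\bibitem[dlS07]{dlS07}
M.~de la Salle, \emph{Complete isometries between subspaces of noncommutative
$L_p$-spaces}, arXiv:0707.0427.

\bibitem[DP16]{DP16}
K.~Dykema and V.~Paulsen, \emph{Synchronous correlation matrices and Connes'
embedding conjecture}, J. Math. Phys. 57 (2016), 015214.

\bibitem[Gro84]{Gro84}
U.~Groh, \emph{Uniform ergodic theorems for identity preserving Schwarz maps on
$W^*$-algebras}, J. Operator Theory 11 (1984), 395--404.

\bibitem[Hei22]{Hei22}
O.~Hein\"avaara, \emph{Planes in Schatten-$3$}, arXiv:2207.12812.

\bibitem[Hei23]{Hei23}
O.~Hein\"avaara, \emph{Tracial joint spectral measures}, arXiv:2310.03227.

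\bibitem[JNVWY20]{JNVWY20}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen,
\emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem[KPS18]{KPS18}
S.-J. Kim, V.~Paulsen and C.~Schafhauser, \emph{A synchronous game for binary
constraint systems}, J. Math. Phys. 59 (2018), 032201.

\bibitem[Kir93]{Kir93}
E.~Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness
of group $C^*$-algebras}, Invent. Math. 112 (1993), 449--489.

\bibitem[KT18]{KT18}
I.~Klep and M.~Tressl, \emph{A model theoretic perspective on matrix rings},
arXiv:1810.09024.

\bibitem[Lin64]{Lin64}
J.~Lindenstrauss, \emph{On the extension of operators with a finite-dimensional
range}, Illinois J. Math. 8 (1964), 488--499.

\bibitem[MSZ23]{MSZ23}
A.~Mehta, W.~Slofstra and Y.~Zhao, \emph{Positivity is undecidable in tensor
products of free algebras}, arXiv:2312.05617.

\bibitem[Oz04]{Oz04}
N.~Ozawa, \emph{About the QWEP conjecture}, Internat. J. Math. 15 (2004),
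501--530.

\bibitem[Pis20]{Pis20}
G.~Pisier, \emph{Tensor Products of $C^*$-Algebras and Operator Spaces: The
Connes--Kirchberg Problem}, Cambridge University Press, 2020.

\bibitem[Ray02]{Ray02}
Y.~Raynaud, \emph{On ultrapowers of non commutative $L_p$ spaces}, J. Operator
Theory 48 (2002), 41--68.

\bibitem[Sch26]{Sch26}
M.~Scherer, \emph{A three-dimensional operator system without the Smith--Ward
property}, arXiv:2607.04274.

\bibitem[St\o65]{Sto65}
E.~St{\o}rmer, \emph{On the Jordan structure of $C^*$-algebras}, Trans. Amer.
Math. Soc. 120 (1965), 438--447.

\bibitem[Tak03]{Tak03}
M.~Takesaki, \emph{Theory of Operator Algebras II}, Springer, 2003.

\bibitem[Wan26]{Wan26}
Jie Wang, \emph{Degree and arity of tracial separation for self-adjoint
contractions}, arXiv:2611.02604.

\bibitem[WZ26]{WZ26}
Jiaqi Wang and L.~Zhi, \emph{Explicit polynomial counterexamples to Connes'
embedding conjecture}, arXiv:2610.01536.

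\end{thebibliography}

\end{document}
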